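\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\HN}{\mathcal{F}_{HN}}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Norm}{\mathsf{Norm}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{On Harder-Narasimhan filtrations as limits of iterated sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
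\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field and let $K$ be an extension of $k$ with a real valuation
which is trivial on $k$. A splittable norm $\alpha$ on $V\otimes_kK$ determines
a Harder-Narasimhan filtration $\HN(\alpha)$ on the $k$-vector space $V$.
Suppose that the residue field $\ell$ of $K$ is separable over $k$. The main
theorem of Cornut's paper \cite[Theorem 5.8]{Co18} then says that $\HN$ commutes
with tensor products, that it is exact on the representations of a reductive
group $G$, and that it gives a non-expanding retraction of the Bruhat-Tits
building of $G_K$ onto the vectorial building of $G$. It comes with companion
statements for filtered vector spaces and for normed $\varphi$-modules. This
note derives all three results from one formula for $\HN(\alpha)$.

For filtered spaces, the tensor product theorem goes back to Faltings and
W\"ustholz \cite{FW94}, Faltings \cite{Fa95} and Totaro \cite{To96}; see
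\cite{An11} for an elementary approach to that case. Totaro starts with a
subspace of $V_1\otimes V_2$ and attaches to it an optimal pair of filtrations
in the sense of Kempf \cite{Ke78}. The proofs that we know for norms keep this
plan. Levin and Wang-Erickson \cite{LWE20} carry it out for Kisin modules, using
the Kempf-Ness stratification and results of Langton type. Cornut uses convex
projections, Busemann functions and retractions onto the buildings of Levi
subgroups, relying on his memoir \cite{Co20}, and Chen and Tong \cite{CT24}
extend his method to isocrystals. The related theorems over adelic curves
\cite{CM20,CY26} also go through instability filtrations.

In section~\ref{sec:norms}, we recall two operations: the sum $\alpha\dotplus f$
of a norm and a filtration, and the reduction $\loc(\alpha)$ of a norm to a
filtration over $\ell$. Both are defined by diagonalization, so both commute
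with tensor products.

In section~\ref{sec:iteration}, we iterate them. When $\ell=k$, the result is
that
\[
\HN(\alpha)=\lim_{m\to\infty}\tfrac1m f_m,\qquad\text{where}\quad f_0=0
\quad\text{and}\quad f_{m+1}=\loc(\alpha\dotplus f_m).
\]
The tensor product theorem can be read off from this formula. The formula itself
follows by induction on $m$ from the two inequalities of lemma~\ref{lem:step}.
No destabilizing subspace of $V_1\otimes V_2$ has to be analyzed, and neither
invariant theory nor the geometry of buildings is used. When $\ell\neq k$, we
return from $\ell$ to $k$ after each step by means of the parallelogram law.

In the last section, we deduce the results on normed vector spaces
(theorems~\ref{thm:tensor}, \ref{thm:exact} and~\ref{thm:retraction}). They hold
without the Henselian hypothesis of \cite{Co18}, and for all exact
$\otimes$-functors on $\Rep(G)$. Filtered spaces (\ref{sub:fil}) and normed
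$\varphi$-modules (\ref{sub:phi}) reduce to this case. For tensor products, we
take for granted only the existence, uniqueness and functoriality of
Harder-Narasimhan filtrations. For a general $G$ we also use Tannaka duality
and the Cartan and Iwasawa decompositions, as stated in~\ref{sss:facts}.

Several ingredients are borrowed. The two operations and their effect on degrees
are found in \cite{Co18,Co20}, and degrees are already bounded by reduction in
\cite{LWE20}. Lemma~\ref{lem:descent} is a form of the classical argument that a
unique minimizer is rational \cite{BT72,Ke78}, which \cite{Co18} applies to
separable extensions. The passage to a large valued field in
lemma~\ref{lem:G} and the degree computation in~\ref{sub:phi} also come from
\cite{Co18}. The iteration resembles Sturm's inductive means \cite{St03}, and
the gradient flows whose growth is governed by Harder-Narasimhan filtrations,
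as in \cite{HKKP23}. What we believe to be new is the limit formula, and its use
to prove the tensor product theorem.

\section{Norms and filtrations}\label{sec:norms}

\subsection{Basic notions}

All vector spaces are finite dimensional. A \emph{valued extension} of $k$ is a
field $E\supset k$ with a valuation $v:E\to\R\cup\{\infty\}$ which vanishes on
$k^\times$. We write $\cO_E$ for its valuation ring, $\widetilde E$ for its
residue field, and $E_0$ for the field $E$ with the trivial valuation. Residue
fields are given the trivial valuation. We fix a $k$-vector space $V$ of
dimension $n$ and set $V_E=V\otimes_kE$.

\subsubsection{~}

We write norms additively. A \emph{norm} on an $E$-vector space is a function
\[
\alpha\left(\textstyle\sum_ix_ie_i\right)=\min_i\left(v(x_i)+a_i\right),
\]
where $e=(e_i)$ is a basis and $a_i\in\R$. We call $e$ an \emph{adapted basis}
with \emph{weights} $a_i$. The functions $\exp(-\alpha)$ are the splittable
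norms of \cite{Co18}. Note that $\alpha$ is the smallest norm whose value at
each $e_i$ is at least $a_i$. The \emph{standard norm} $\circ$ on $V_E$ is
defined by any basis of $V$, with all weights zero.

A \emph{filtration} is a norm for the trivial valuation. Equivalently, it is a
function $f$ to $\R\cup\{\infty\}$, infinite exactly at $0$, such that every
$f^\gamma=\{x:f(x)\geq\gamma\}$ is a subspace. These subspaces are the
\emph{steps} of $f$. We write $\bF(V)$ for the set of filtrations on $V$, and
$0$ for the filtration whose weights are all zero.

\subsubsection{~}

The next lemma is classical \cite{GI63,BT84}.

\begin{lem}\label{lem:bases}
$(1)$ Given a norm and a complete flag $(W_r)$, there is an adapted basis $e$
such that $e_1,\dots,e_r$ span $W_r$ for every $r$.
$(2)$ Any two norms on the same space have a common adapted basis.
\end{lem}

\begin{proof}
Let $e$ be adapted to $\alpha$, let $x=\sum x_ie_i\neq0$, and suppose that
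$\alpha(x)=v(x_j)+a_j$. Then \emph{$e$ remains adapted when $e_j$ is replaced by
$x$}. Indeed, the norm $\alpha'$ defined by the new basis and the values of
$\alpha$ on it satisfies $\alpha'\leq\alpha$. It also satisfies
$\alpha'(e_i)=a_i$ for all $i$, including $i=j$, so $\alpha'\geq\alpha$.

$(1)$ If $e_1,\dots,e_{r-1}$ span $W_{r-1}$, make this exchange with a nonzero
$x\in W_r$ in the span of $e_r,\dots,e_n$, and renumber.

$(2)$ Let $u$ be adapted to the second norm $\beta$, with weights $b_j$, and
write $e_i=\sum m_{ij}u_j$. Renumber so that $v(m_{ij})+b_j-a_i$ is minimal at
$i=j=1$. We may then replace $u_1$ by $e_1$, and $e_i$ by
$e_i-(m_{i1}/m_{11})e_1$ for $i>1$. The two bases now have the same first
vector, and their other vectors span the same hyperplane. Apply induction to
this hyperplane.
\end{proof}

By $(1)$, a norm induces norms on subspaces (by restriction) and on quotients
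(by taking the maximum over all lifts).

\subsubsection{~}\label{sss:constructions}

By a \emph{construction} we mean an extension of scalars
$\alpha\mapsto\alpha_{E'}$, a direct sum, a tensor product, a symmetric or
exterior power, or a dual. Each of these turns bases into a basis. It thus turns
norms into a norm, if we give a product of basis vectors the sum of their
weights, and a dual basis the opposite weights. For instance $\Lambda^r\alpha$
has the adapted basis $e_I=\bigwedge_{i\in I}e_i$, $|I|=r$, with weights
$a_I=\sum_{i\in I}a_i$.

The result does not depend on the bases. Indeed $\alpha\otimes\beta$ is the
smallest norm whose value at every $x\otimes y$ is at least
$\alpha(x)+\beta(y)$, and likewise for $\Sym^r$ and $\Lambda^r$. Extensions of
scalars and direct sums are the smallest norms extending the given ones, and
$\alpha^*(\lambda)=\min_{x\neq0}(v(\lambda(x))-\alpha(x))$. Extension of scalars
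is injective on norms, and it commutes with subquotients and with the other
constructions.

Set $|\alpha-\beta|=\sup_{x\neq0}|\alpha(x)-\beta(x)|$. This equals
$\max|a_i-b_i|$ in a common adapted basis, so constructions are Lipschitz for
this distance. So is the passage to a subquotient. All limits below refer to
this distance. The filtrations on a given space form a complete metric space,
since the relations $f(x+y)\geq\min(f(x),f(y))$ and $f(cx)=f(x)$, for
$c\neq0$, pass to the limit.

\subsection{Addition and reduction}

\subsubsection{~}

Let $\alpha$ be a norm and $f$ a filtration on $V_E$. By
lemma~\ref{lem:bases}$(1)$, some basis is adapted to both, say with weights
$a_i$ and $\gamma_i$. We let $\alpha\dotplus f$ be the norm with this adapted
basis and the weights $a_i+\gamma_i$. It does not depend on the basis, being the
smallest norm such that
\begin{equation}\label{eq:sum}
(\alpha\dotplus f)(x)\geq\alpha(x)+f(x)\qquad\text{for all }x\in V_E.
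\end{equation}
If $f\in\bF(V)$, we first extend it to a filtration on $V_E$.

\subsubsection{~}

By lemma~\ref{lem:bases}$(2)$, some basis $e$ is adapted to both $\alpha$ and
$\circ$. We rescale it so that $\circ(e_i)=0$. It is then an $\cO_E$-basis of
$V\otimes\cO_E$, and it reduces to a basis $\tilde e$ of $V_{\widetilde E}$. We
let $\loc(\alpha)$ be the filtration with adapted basis $\tilde e$ and weights
$\alpha(e_i)$. It is the smallest filtration such that
\begin{equation}\label{eq:loc}
\loc(\alpha)(\tilde x)\geq\alpha(x)\qquad\text{for all }x\in V\otimes\cO_E.
\end{equation}

\begin{lem}\label{lem:commute}
Addition, reduction, and multiplication of filtrations by positive reals commute
with all constructions. For instance,
\[
(\alpha\dotplus f)\otimes(\beta\dotplus g)=(\alpha\otimes\beta)\dotplus(f\otimes g),
\qquad\loc(\alpha\otimes\beta)=\loc(\alpha)\otimes\loc(\beta).
\]
\end{lem}

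\begin{proof}
A construction takes common adapted bases to a common adapted basis, acts
linearly on the weights, and preserves the standard norms.
\end{proof}

\subsection{Degrees and polygons}

\subsubsection{~}

Let $W$ be a $k$-subspace of $V$ of dimension $r$, and let $w\in\Lambda^rV$
generate $\Lambda^rW$. The \emph{degree} of $W$ for a norm $\alpha$ on $V_E$ is
$\deg_\alpha W=(\Lambda^r\alpha)(w)$. Applying \eqref{eq:sum} and
\eqref{eq:loc} to $w$ and using lemma~\ref{lem:commute}, we get
\begin{equation}\label{eq:deg}
\deg_{\alpha\dotplus f}W\geq\deg_\alpha W+\deg_fW\qquad\text{and}\qquad
\deg_{\loc(\alpha)}W\geq\deg_\alpha W.
\end{equation}
Both are equalities for $W=V$, as $\Lambda^nV$ is a line.

\subsubsection{~}

For two norms $\alpha,\beta$ on $V_E$ and $0\leq r\leq n$, let
$P_{\alpha,\beta}(r)$ be the least $c\in\R$ such that
$\Lambda^r\alpha\leq\Lambda^r\beta+c$. This inequality may be tested on a basis
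adapted to its left side. So for \emph{any} basis $e$ adapted to $\alpha$, with
weights $a_i$,
\begin{equation}\label{eq:P}
P_{\alpha,\beta}(r)=\max_{|I|=r}\left(a_I-(\Lambda^r\beta)(e_I)\right).
\end{equation}
If $e$ is also adapted to $\beta$, with weights $b_i$, this is the sum of the
$r$ largest differences $a_i-b_i$. In particular it is concave in $r$.

The \emph{polygon} of $\alpha$ is $P_\alpha=P_{\alpha,\circ}$. By definition,
$P_{\loc(\alpha)}=P_\alpha$ and $\deg_\alpha W\leq P_\alpha(\dim W)$. A
filtration $f$ with weights $\gamma_1\geq\dots\geq\gamma_n$ has
$P_f(r)=\gamma_1+\dots+\gamma_r$. Hence $P_{f\dotplus g}\leq P_f+P_g$ for any
two filtrations.

For a polygon $P$, set $\widehat P(r)=\frac12(P(r-1)+P(r+1))$ if $0<r<n$, and
$\widehat P(0)=\widehat P(n)=-\infty$. If $|I|=r$ and $I\neq\{1,\dots,r\}$, then
\begin{equation}\label{eq:gap}
\gamma_I\leq\gamma_1+\dots+\gamma_{r-1}+\gamma_{r+1}\leq\widehat P_f(r).
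\end{equation}

\subsection{HN-filtrations}

Fix a valued extension $K$ of $k$, with residue field $\ell$. The objects of
$\Norm_k^K$ are the pairs $(V,\alpha)$ with $\alpha$ a norm on $V_K$. Its
morphisms are the $k$-linear maps $u:V\to V'$ with
$\alpha'\circ u_K\geq\alpha$. A short exact sequence is one of vector spaces in
which the outer norms are induced by the middle one. We write $\Fil_k$ for
$\Norm_k^k$.

The degree of $(V,\alpha)$ is $\deg_\alpha V$. By lemma~\ref{lem:bases}$(1)$ it
is additive on short exact sequences, and a subspace $W$ with the induced norm
has degree $\deg_\alpha W$. We call $(V,\alpha)$ \emph{semi-stable of slope
$\gamma$} if $\deg_\alpha W\leq\gamma\dim W$ for all $W$, with equality for
$W=V$. There is a unique $h=\HN(\alpha)\in\bF(V)$ whose graded piece of weight
$\gamma$ is semi-stable of slope $\gamma$ for each $\gamma$. It is functorial in
$(V,\alpha)$, and therefore commutes with direct sums \cite{An09}. Moreover
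\begin{equation}\label{eq:HN}
\deg_\alpha W\leq\deg_hW,\qquad\text{with equality if $W$ is a step of $h$.}
\end{equation}
Indeed, the graded pieces of $(W\cap h^\gamma)_\gamma$ map injectively to those
of $h$, and the degree does not decrease along a bijective morphism.

\section{The iteration}\label{sec:iteration}

Fix $(V,\alpha)$ in $\Norm_k^K$ and set $h=\HN(\alpha)$ and $H=P_h$. By
\eqref{eq:HN} we have $\deg_\alpha W\leq H(\dim W)$, with equality for the steps
of $h$.

\subsection{The limit formula}

\subsubsection{~}

For filtrations $\eta$ and $\xi$ on scalar extensions of $V$, write
$\eta\preceq\xi$ if
\[
P_\eta\leq P_\xi\qquad\text{and}\qquad\deg_\eta W\geq\deg_\xi W
\quad\text{for every $k$-subspace $W$ of $V$.}
\]
A \emph{successor} of $f\in\bF(V)$ is any $f'\in\bF(V)$ with
$f'\preceq\loc(\alpha\dotplus f)$. If $\ell=k$, then $\loc(\alpha\dotplus f)$
itself is one.

\begin{lem}\label{lem:step}
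Let $f'$ be a successor of $f$, and let $(W_r)$ be a complete flag of $V$
containing the steps of $f$. Then for every subspace $W$ of $V$ and every $r$,
\begin{align}
\deg_{f'}W&\geq\deg_fW+\deg_\alpha W,\label{eq:lower}\\
P_{f'}(r)&\leq\max\left\{P_f(r)+\deg_\alpha W_r,\ \widehat P_f(r)+P_\alpha(r)\right\}.
\label{eq:upper}
\end{align}
\end{lem}

\begin{proof}
The first inequality follows from \eqref{eq:deg}. For the second, apply
lemma~\ref{lem:bases}$(1)$ to $\alpha$ and the flag $(W_{r,K})$. The resulting
basis $e$ is adapted to $\alpha$ with weights $a_i$, and to $f$ with weights
$\gamma_1\geq\dots\geq\gamma_n$. By \eqref{eq:P},
\[
P_{f'}(r)\leq P_{\alpha\dotplus f}(r)=\max_{|I|=r}\bigl(\gamma_I+(a_I-\circ(e_I))\bigr).
\]
For $I=\{1,\dots,r\}$, the vector $e_I$ is a multiple of a generator of
$\Lambda^rW_r$, so the two summands are $P_f(r)$ and $\deg_\alpha W_r$. For any
other $I$, they are at most $\widehat P_f(r)$ and $P_\alpha(r)$, by
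\eqref{eq:gap} and \eqref{eq:P}.
\end{proof}

\subsubsection{~}

We now apply a discrete maximum principle to \eqref{eq:upper}.

\begin{prop}\label{prop:limit}
Let $f_0=0$ and let $f_{m+1}$ be a successor of $f_m$ for every $m\geq0$. Then
$\frac1mf_m$ converges to $h$.
\end{prop}

\begin{proof}
Choose $c\geq0$ with $P_\alpha\leq H+c$, and set $Q(r)=cr(n-r)$. Then
$\widehat Q\leq Q-c$ and $\widehat H\leq H$. We claim that
\begin{equation}\label{eq:barrier}
P_{f_m}\leq mH+Q.
\end{equation}
This holds for $m=0$. If it holds for $m$, then \eqref{eq:upper} gives
\[
P_{f_{m+1}}\leq\max\left\{(mH+Q)+H,\ (mH+Q-c)+(H+c)\right\}=(m+1)H+Q.
\]

Set $g_m=\frac1mf_m$. If $W$ is a step of $h$ of dimension $r$, then
\eqref{eq:lower} gives
\begin{equation}\label{eq:steps}
P_{g_m}(r)\geq\deg_{g_m}W\geq\deg_\alpha W=H(r).
\end{equation}
As $P_{g_m}$ is concave and $H$ is affine between consecutive such $r$, we get
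$H\leq P_{g_m}\leq H+\frac1mQ$. So the ordered weights of $g_m$ converge to
those of $h$.

Take a basis $u$ adapted to $g_m$, with non-increasing weights. If the step $W$
is not spanned by $u_1,\dots,u_r$, a generator of $\Lambda^rW$ has a nonzero
coordinate on some $u_I$ with $I\neq\{1,\dots,r\}$. Then
$H(r)\leq\deg_{g_m}W\leq\widehat P_{g_m}(r)$ by \eqref{eq:steps} and
\eqref{eq:gap}. This is impossible for large $m$, because
$\widehat P_{g_m}(r)$ tends to $\widehat H(r)<H(r)$. So for large $m$, the basis
$u$ is also adapted to $h$, with non-increasing weights. Hence $|g_m-h|\to0$.
\end{proof}

\subsection{Closed classes}

\subsubsection{~}

A property which survives the iteration passes from $\alpha$ to $h$. The
following definition lists what is needed.

\begin{defn}
A \emph{closed class} on $V$ consists of a set $\cC(E)$ of norms on $V_E$ for
each valued extension $E$ of $k$, such that:
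\begin{enumerate}
\item[(C1)] for any $k$-embedding $E\to E'$ of valued fields, a norm $\beta$ on
$V_E$ lies in $\cC(E)$ if and only if $\beta_{E'}$ lies in $\cC(E')$;
\item[(C2)] if $\beta\in\cC(E)$ and $f\in\cC(E_0)$, then
$\beta\dotplus f\in\cC(E)$ and $\loc(\beta)\in\cC(\widetilde E)$;
\item[(C3)] $\cC(E_0)$ contains $0$ and is stable under limits and under
multiplication by positive reals.
\end{enumerate}
\end{defn}

\subsubsection{~}

Separability is used only through the next lemma. For a filtration $\eta$, we
let $\|\eta\|^2$ be the sum of the squares of its weights.

\begin{lem}\label{lem:descent}
Suppose that $\ell/k$ is separable and let $\cC$ be a closed class. For every
$\xi\in\cC(\ell)$ there is an $\eta\in\cC(k)$ with $\eta\preceq\xi$.
\end{lem}

\begin{proof}
By (C1) we may assume that $\ell/k$ is finitely generated. It then has a
separating transcendence basis $t$. Let $\Omega$ be a separable closure of
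$\ell$, hence of $k(t)$, with the trivial valuation, and set
$\Gamma=\Aut(\Omega/k)$. Then $\Omega^\Gamma=k$. Indeed an invariant element
lies in $k(t)$ by Galois theory. It is constant, because $\Gamma$ contains
extensions of all the translations of $k^s(t)$, and the separable closure $k^s$
of $k$ is infinite.

The set $D=\{\eta\in\cC(\Omega):\eta\preceq\xi\}$ contains $\xi_\Omega$, is
closed, and is stable under $\Gamma$. It is also stable under
$(\eta,\eta')\mapsto\frac12(\eta\dotplus\eta')$, by \eqref{eq:deg} and the
subadditivity of polygons. In a common adapted basis, the parallelogram law
gives
\[
|\eta-\eta'|^2\leq2\|\eta\|^2+2\|\eta'\|^2-4\left\|\tfrac12(\eta\dotplus\eta')\right\|^2.
\]
So every sequence in $D$ which minimizes the continuous function $\|\cdot\|$ is
Cauchy, and the minimum is attained at exactly one $\eta\in D$. This $\eta$ is
fixed by $\Gamma$. So are the reduced echelon bases of its steps with respect to
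a basis of $V$. Hence $\eta$ is defined over $k$, and it lies in $\cC(k)$ by
(C1).
\end{proof}

\begin{prop}\label{prop:criterion}
Suppose that $\ell/k$ is separable and let $\cC$ be a closed class. If
$\alpha\in\cC(K)$, then $\HN(\alpha)\in\cC(k)$.
\end{prop}

\begin{proof}
By (C1), (C2) and lemma~\ref{lem:descent}, every element of $\cC(k)$ has a
successor in $\cC(k)$. Now use proposition~\ref{prop:limit} and (C3).
\end{proof}

\section{Compatibility with tensor products}\label{sec:examples}

\subsection{Normed vector spaces}

\subsubsection{~}

The first application needs no further preparation.

\begin{thm}\label{thm:tensor}
If $\ell/k$ is separable, the functor $\HN:\Norm_k^K\to\Fil_k$ commutes with
tensor products, with symmetric and exterior powers, and with duals.
\end{thm}

\begin{proof}
On $V=V_1\oplus V_2\oplus(V_1\otimes V_2)$, let $\cC(E)$ be the set of all norms
$\beta_1\oplus\beta_2\oplus(\beta_1\otimes\beta_2)$. A norm lies in $\cC(E)$
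exactly when it is recovered in this way from its restrictions to $V_{1,E}$ and
$V_{2,E}$. So $\cC$ is a closed class, by \ref{sss:constructions} and
lemma~\ref{lem:commute}. By proposition~\ref{prop:criterion},
\[
\HN(\alpha_1)\oplus\HN(\alpha_2)\oplus\HN(\alpha_1\otimes\alpha_2)\in\cC(k)
\]
for any norms $\alpha_i$ on $V_{i,K}$. This says that
$\HN(\alpha_1\otimes\alpha_2)=\HN(\alpha_1)\otimes\HN(\alpha_2)$. For the other
claims, use the norms $\beta\oplus\Sym^r\beta$, $\beta\oplus\Lambda^r\beta$ and
$\beta\oplus\beta^*$.
\end{proof}

\subsubsection{~}\label{sss:facts}

Let $G$ be a connected reductive group over $k$. We write $\Rep(G)$ for its
category of finite dimensional representations and $V(\sigma)$ for the space of
$\sigma\in\Rep(G)$. We use three standard facts.
\begin{enumerate}
\item[(a)] If $\tau$ is faithful, every representation is a subquotient of a
direct sum of representations $\tau^{\otimes i}\otimes(\tau^*)^{\otimes j}$
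\cite[2.20]{DM82}.
\item[(b)] For a $k$-algebra $R$, the group of $\otimes$-automorphisms of
$V(-)\otimes R$ is $G(R)$. The $\otimes$-isomorphisms from this functor to any
exact $k$-linear $\otimes$-functor from $\Rep(G)$ to finite free $R$-modules
form a $G$-torsor over $R$. For $R=k$, such a functor identifies $\Rep(G)$ with
the category of representations of a form of $G$ \cite[2.8, 2.11, 3.2]{DM82}.
\item[(c)] Let $L$ be an algebraically closed valued extension of $k$. Let
$T\subset B$ be a maximal torus and a Borel subgroup of $G$ over the algebraic
closure $\bar k\subset\cO_L$ of $k$. Then
$G(L)=G(\cO_L)T(L)G(\cO_L)$ and $G(L)=B(L)G(\cO_L)$ \cite[\S7.3]{BT72}.
\end{enumerate}
The decompositions in (c) do for $G$ what lemma~\ref{lem:bases} does for
$GL(V)$.

\subsubsection{~}

A \emph{$G$-norm} over $E$ is a family $\beta$ of norms $\beta(\sigma)$ on the
spaces $V(\sigma)_E$ such that $\sigma\mapsto(V(\sigma),\beta(\sigma))$ is an
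exact $\otimes$-functor $\Rep(G)\to\Norm_k^E$. By \ref{sss:constructions}, this
condition may be checked after any extension of $E$. We write $\bN(G,E)$ for the
set of $G$-norms, on which $G(E)$ acts. We write $\bF(G,k)$ for $\bN(G,k)$.

\begin{lem}\label{lem:G}
Let $\tau$ be a faithful representation of $G$. Then a $G$-norm $\beta$ is
determined by $\beta(\tau)$, and the sets
$\cC_\tau(E)=\{\beta(\tau):\beta\in\bN(G,E)\}$ form a closed class on $V(\tau)$.
\end{lem}

\begin{proof}
A $\otimes$-functor preserves duals. So by (a), each $\beta(\sigma)$ is obtained
from $\beta(\tau)$ by constructions and a subquotient defined over $k$, which
depend only on $\sigma$. Thus $\beta(\sigma)$ is a Lipschitz function of
$\beta(\tau)$, and it is defined over any subextension over which $\beta(\tau)$
is. This gives the first claim, (C1) and (C3). For (C2), let $\beta\in\bN(G,E)$
and $f\in\bN(G,E_0)$. We show that $\loc(\beta)$ and $\beta\dotplus f$, formed
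for each $\sigma$, are $G$-norms.

Let $L$ be any algebraically closed valued extension of $E$ with
$v(L^\times)=\R$. The lattices $\{x:\beta_L(\sigma)(x)\geq0\}$ determine
$\beta_L$, and they form an exact $\otimes$-functor to finite free
$\cO_L$-modules. Its torsor is trivial, since $G$ is smooth and $\cO_L$ is
strictly Henselian. So by (b), $\beta_L$ lies in the $G(L)$-orbit of $\circ$.

For $a\in X_*(T)\otimes\R$, let $f_a\in\bN(G,\bar k)$ give the weight
$\langle\chi,a\rangle$ to the $\chi$-eigenspace of $T$ in each representation.
Its scalar extension to the valued field $L$ is the $G$-norm
$\circ\dotplus f_a$. Every point in the $T(L)$-orbit of $\circ$ has this form.
By (c), we can thus write $\beta_L=u(\circ\dotplus f_a)$ with $u\in G(\cO_L)$.
Then $\loc(\beta)_{\widetilde L}=\loc(\beta_L)=\tilde uf_a$, so $\loc(\beta)$ is
a $G$-norm.

Apply this to $E_0$ and $f=\loc(f)$. We find a field $E'\supset E$ over which
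$f=gf_a$, for some $a$ and some $g\in G(E')$. Extend the valuation of $E$ to
$E'$, and now choose $L$ to contain $E'$. Choose $B\supset T$ whose roots are
non-negative on $a$, so that $B$ fixes $f_a$. By (c),
$g^{-1}\beta_L=b\cdot\circ$ for some $b\in B(L)$. Hence
$(\beta\dotplus f)_L=gb(\circ\dotplus f_a)$, which is a $G$-norm.
\end{proof}

\begin{thm}\label{thm:exact}
If $\ell/k$ is separable and $x:\Rep(G)\to\Norm_k^K$ is an exact $k$-linear
$\otimes$-functor, then $\HN\circ x:\Rep(G)\to\Fil_k$ is an exact
$\otimes$-functor.
\end{thm}

\begin{proof}
By theorem~\ref{thm:tensor}, only exactness remains. Replacing $G$ by a form as
in (b), we may assume that $x$ is a $G$-norm $\beta$. Given an exact sequence
$0\to\sigma_1\to\sigma_2\to\sigma_3\to0$, choose a faithful $\tau$ of which each
$\sigma_i$ is a direct summand. By lemma~\ref{lem:G} and
proposition~\ref{prop:criterion}, $\HN(\beta(\tau))=f(\tau)$ for some
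$f\in\bF(G,k)$. Both $\HN\circ\beta$ and $f$ commute with direct sums, so they
agree on each $\sigma_i$. As $f$ is exact, we are done.
\end{proof}

\subsubsection{~}

We turn to the metric statements. For two norms with weights $a_i$ and $b_i$ in
a common adapted basis, set $d(\alpha,\beta)^2=\sum(a_i-b_i)^2$. This depends
only on $P_{\alpha,\beta}$. For $f\in\bF(V)$ with distinct weights
$\gamma_1>\dots>\gamma_s$, set
\begin{equation}\label{eq:pairing}
\langle\alpha,f\rangle=\gamma_s\deg_\alpha V+
\sum_{i<s}(\gamma_i-\gamma_{i+1})\deg_\alpha f^{\gamma_i}.
\end{equation}
An inequality between degree functions which is an equality at $V$ thus gives
the same inequality between pairings. If $\alpha$ is a filtration, then
$\langle\alpha,f\rangle$ is the scalar product of the two weight vectors in a
common adapted basis, and
$d(\alpha,f)^2=\|\alpha\|^2+\|f\|^2-2\langle\alpha,f\rangle$. For $G$-norms, a
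subscript $\tau$ means that these quantities are evaluated at $\tau$.

The statement in \cite{Co18} concerns the extended Bruhat-Tits building of
$G_K$, viewed as a subset of $\bN(G,K)$. There $d_\tau$ is the metric of the
building and $\langle\beta,f\rangle_\tau$ is written as a Busemann scalar
product \cite[\S5.2]{Co18}. We need this dictionary only to compare the
statements.

\begin{thm}\label{thm:retraction}
Suppose that $\ell/k$ is separable and let $\tau$ be faithful. For
$\beta\in\bN(G,K)$, set $\pi_G(\beta)=\HN\circ\beta\in\bF(G,k)$. Each of the
following conditions on $\cF\in\bF(G,k)$ is equivalent to $\cF=\pi_G(\beta)$:
\begin{enumerate}
\item $\cF$ minimizes $f\mapsto\|f\|_\tau^2-2\langle\beta,f\rangle_\tau$ on
$\bF(G,k)$;
\item $\langle\beta,f\rangle_\tau\leq\langle\cF,f\rangle_\tau$ for all
$f\in\bF(G,k)$, and $\langle\beta,\cF\rangle_\tau=\|\cF\|_\tau^2$;
\item for each $\gamma$, the graded piece of $\cF(\tau)$ of weight $\gamma$ is
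semi-stable of slope $\gamma$ for the norm induced by $\beta(\tau)$.
\end{enumerate}
The map $\pi_G$ is functorial in $G$, is a retraction of
$f\mapsto\circ\dotplus f$, and does not increase $d_\tau$.
\end{thm}

\begin{proof}
Condition $(3)$ says that $\cF(\tau)=\HN(\beta(\tau))$, and $\cF(\tau)$
determines $\cF$. By \eqref{eq:HN} and \eqref{eq:pairing}, $\pi_G(\beta)$
satisfies $(2)$. Any $\cF$ satisfying $(2)$ is the only solution of $(1)$, since
\[
\|f\|_\tau^2-2\langle\beta,f\rangle_\tau\geq\|f\|_\tau^2-2\langle\cF,f\rangle_\tau
=d_\tau(\cF,f)^2+\|\cF\|_\tau^2-2\langle\beta,\cF\rangle_\tau.
\]
This proves the equivalences. Functoriality holds by definition. On the graded
piece of $f$ of weight $\gamma$, the norm $\circ\dotplus f$ induces the standard
norm plus the constant $\gamma$, which is semi-stable of slope $\gamma$. So
$\pi_G(\circ\dotplus f)=f$.

Finally let $\alpha,\alpha'$ be norms on $V_K$, with HN-filtrations $h,h'$, and
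set $c=P_{\alpha,\alpha'}(r)$. Then $\Lambda^r\alpha\leq\Lambda^r\alpha'+c$.
Since $\HN$ is functorial and commutes with adding constants,
theorem~\ref{thm:tensor} gives $\Lambda^rh\leq\Lambda^rh'+c$. So
$P_{h,h'}\leq P_{\alpha,\alpha'}$, with equality at $r=n$ by \eqref{eq:HN}. Let
$(y_i)$ and $(z_i)$ be the non-increasing sequences of slopes of $P_{h,h'}$ and
$P_{\alpha,\alpha'}$. Summation by parts gives $\sum y_i^2\leq\sum y_iz_i$.
Hence $d(h,h')\leq d(\alpha,\alpha')$ by the Cauchy-Schwarz inequality.
\end{proof}

\subsubsection{~}

In \cite{Co18}, these results are deduced from an inequality for convex
projections, which defines the ``good'' functors of that paper. We have not
needed it, but it also follows from lemma~\ref{lem:step}. It is the case
$\cC=\cC_\tau$ of the next statement.

\begin{prop}
Suppose that $\ell/k$ is separable. Let $\cC$ be a closed class on $V$, let
$f\in\bF(V)$, and let $g\in\cC(k)$ minimize $d(f,g)$. Then
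$\langle\alpha,f\rangle\leq\langle\alpha,g\rangle$ for every $\alpha\in\cC(K)$.
\end{prop}

\begin{proof}
Comparing $g$ with its positive multiples gives $\langle g,f\rangle=\|g\|^2$.
Comparing it with $g\dotplus\epsilon\eta$ as $\epsilon\to0^+$, and using
\eqref{eq:deg}, gives $\langle\eta,f\rangle\leq\langle\eta,g\rangle$ for all
$\eta\in\cC(k)$. Take for $\eta$ a successor of $tg$ in $\cC(k)$, with $t$ large.
If $r$ is the dimension of a step of $g$, then $\widehat P_g(r)<P_g(r)$, so the
maximum in \eqref{eq:upper} is its first term. Thus \eqref{eq:lower} is an
equality on the steps of $g$, and
\[
t\|g\|^2+\langle\alpha,f\rangle\leq\langle\eta,f\rangle\leq\langle\eta,g\rangle
=t\|g\|^2+\langle\alpha,g\rangle.\qedhere
\]
\end{proof}

\subsection{Filtered vector spaces}\label{sub:fil}

Take $K=\ell$ with the trivial valuation. Then $\Norm_k^K$ is the category
$\Fil_k^\ell$ of $k$-vector spaces with an $\R$-filtration over $\ell$.
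Condition $(1)$ of theorem~\ref{thm:retraction} now says that $\cF$ minimizes
$d_\tau(\beta,\cF)$. Theorems~\ref{thm:tensor}, \ref{thm:exact}
and~\ref{thm:retraction} therefore contain the following statement.

\begin{cor}
If $\ell/k$ is separable, $\HN:\Fil_k^\ell\to\Fil_k$ commutes with tensor
products, symmetric and exterior powers, and duals. For $\beta\in\bN(G,\ell)$,
the $\otimes$-functor $\HN\circ\beta$ is exact. For every faithful $\tau$, it is
the point of $\bF(G,k)$ closest to $\beta$ with respect to $d_\tau$.
\end{cor}

\subsection{Normed \texorpdfstring{$\varphi$}{phi}-modules}\label{sub:phi}

\subsubsection{~}

Let $k=\mathbb{F}_q$ and suppose that $K$ is Henselian. Its valuation then
extends uniquely to a separable closure $K^s$. An object of $\Norm_K^\varphi$ is
a $K$-vector space $M$ with a norm $\alpha$ and a $q$-semilinear map
$\varphi:M\to M$ which takes bases to bases. The space
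$V=(M_{K^s})^{\varphi=1}$ is a representation of $\Gal_K=\Gal(K^s/K)$ with
$V_{K^s}=M_{K^s}$. The strict subobjects of $M$ correspond to the
$\Gal_K$-stable subspaces of $V$, so that $\HN(M)$ is viewed as a filtration on
$V$.

If $e$ is adapted to $\alpha$ with weights $a_i$, let $\varphi(\alpha)$ be the
norm with adapted basis $(\varphi e_i)$ and weights $qa_i$. The degree of $M$ is
defined in \cite[\S5.3]{Co18} as the constant value of
$\Lambda^n\varphi(\alpha)-\Lambda^n\alpha$ on the nonzero vectors of
$\Lambda^nM$.

\subsubsection{~}

We compute this constant over $K^s$, on a generator $w$ of $\Lambda^nV$. We have
$\varphi w=w$ and $\varphi(\alpha)\circ\varphi=q\alpha$, also on exterior
powers. Hence
\[
\deg M=(q-1)\deg_{\alpha_{K^s}}V,
\]
and the same holds for all strict subquotients of $M$. The norm $\alpha_{K^s}$
is $\Gal_K$-invariant, so conjugate subspaces of $V$ have the same degree. By
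uniqueness, the HN-filtration of $(V,\alpha_{K^s})$ in $\Norm_k^{K^s}$ is then
$\Gal_K$-stable. Its graded pieces satisfy the semi-stability inequality for all
subspaces, and in particular for the stable ones. Therefore
\[
\HN(M)=(q-1)\,\HN(\alpha_{K^s}).
\]
Now $M\mapsto(V,\alpha_{K^s})$ is an exact $k$-linear $\otimes$-functor
$\Norm_K^\varphi\to\Norm_k^{K^s}$, and every extension of the finite field $k$
is separable. So theorems~\ref{thm:tensor} and~\ref{thm:exact} give the last
result.

\begin{cor}
The HN-filtration on $\Norm_K^\varphi$ commutes with tensor products. If
$x:\Rep(G)\to\Norm_K^\varphi$ is an exact $k$-linear $\otimes$-functor, then so
is $\HN\circ x$.
\end{cor}

The categories of lattices $\mathsf{Bun}_k^K$ and $\mathsf{Bun}_{\cO}^\varphi$
of \cite{Co18} are full subcategories of $\Norm_k^K$ and $\Norm_K^\varphi$,
stable under tensor products and strict subquotients. The above results thus
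apply to them as well.

\begin{thebibliography}{99}

\bibitem{An09} Y.~Andr\'e, \emph{Slope filtrations}, Confluentes Math.
\textbf{1} (2009), 1--85.

\bibitem{An11} Y.~Andr\'e, \emph{On nef and semistable hermitian lattices, and
their behaviour under tensor product}, Tohoku Math. J. \textbf{63} (2011),
629--649.

\bibitem{BT72} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps
local, I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem{BT84} F.~Bruhat and J.~Tits, \emph{Sch\'emas en groupes et immeubles
des groupes classiques sur un corps local}, Bull. Soc. Math. France
\textbf{112} (1984), 259--301.

\bibitem{CM20} H.~Chen and A.~Moriwaki, \emph{Arakelov geometry over adelic
curves}, Lecture Notes in Math. 2258, Springer, 2020.

\bibitem{CY26} H.~Chen and Y.~Yuan, \emph{On the tensor product of semistable
Hermitian adelic vector bundles over an adelic curve}, arXiv:2611.28474.

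\bibitem{CT24} M.~Chen and J.~Tong, \emph{On the weak Harder-Narasimhan
stratification on $B_{\mathrm{dR}}^+$-affine Grassmannian}, arXiv:2402.15107.

\bibitem{Co18} C.~Cornut, \emph{On Harder-Narasimhan filtrations and their
compatibility with tensor products}, Confluentes Math. \textbf{10} (2018),
no.~2, 3--49; arXiv:1703.08047.

\bibitem{Co20} C.~Cornut, \emph{Filtrations and buildings}, Mem. Amer. Math.
Soc. \textbf{266} (2020).

\bibitem{DM82} P.~Deligne and J.~S.~Milne, \emph{Tannakian categories}, in
Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. 900,
Springer, 1982, 101--228.

\bibitem{Fa95} G.~Faltings, \emph{Mumford-Stabilit\"at in der algebraischen
Geometrie}, Proc. ICM (Z\"urich, 1994), Birkh\"auser, 1995, 648--655.

\bibitem{FW94} G.~Faltings and G.~W\"ustholz, \emph{Diophantine approximations
on projective spaces}, Invent. Math. \textbf{116} (1994), 109--138.

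\bibitem{GI63} O.~Goldman and N.~Iwahori, \emph{The space of
$\mathfrak p$-adic norms}, Acta Math. \textbf{109} (1963), 137--177.

\bibitem{HKKP23} F.~Haiden, L.~Katzarkov, M.~Kontsevich and P.~Pandit,
\emph{Semistability, modular lattices, and iterated logarithms},
J. Differential Geom. \textbf{123} (2023), 21--66.

\bibitem{Ke78} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math.
\textbf{108} (1978), 299--316.

\bibitem{LWE20} B.~Levin and C.~Wang-Erickson, \emph{A Harder-Narasimhan theory
for Kisin modules}, Algebr. Geom. \textbf{7} (2020), 645--695;
arXiv:1606.00914.

\bibitem{St03} K.-T.~Sturm, \emph{Probability measures on metric spaces of
nonpositive curvature}, Contemp. Math. \textbf{338} (2003), 357--390.

\bibitem{To96} B.~Totaro, \emph{Tensor products in $p$-adic Hodge theory},
Duke Math. J. \textbf{83} (1996), 79--104.

\end{thebibliography}

\end{document}
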